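\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Condition}[Theorem]{Condition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\bfd}{\boldsymbol{d}}
\newcommand{\CM}{\mathrm{CM}_n(\bfd)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
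\newcommand{\sm}{\mathsf{m}}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
\newcommand{\eqd}{\stackrel{d}{=}}

\title{Universality for first passage percolation on random graphs\\ with finite-variance degrees and arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study first passage percolation on the configuration model with independent and identically distributed non-negative edge weights. Bhamidi, van der Hofstad and Hooghiemstra found the joint limit law of the weight and the hopcount of the optimal path between two typical vertices, assuming a uniform $X^2\log X$ condition on the degrees and a density for the weights. We remove both assumptions. Convergence of the second moment of the degrees suffices, and the weight distribution is arbitrary, provided that the edges of weight zero are subcritical. The limit keeps its form, but the centering constants change. They are explicit integrals involving truncated moments of the degrees.

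Convergence of the second moment is sharp. If the second moments tend to a finite value larger than that of the limiting degree, and the maximal degree is $o(\sqrt n)$, then the hopcount is still asymptotically normal, while for non-arithmetic weights the limit of the weight acquires the logarithm of an independent stable variable. The proofs rest on a renewal equation with a monotone coefficient and on a Poisson limit for short paths between two flow clusters. The results extend to uniform random graphs with prescribed degrees.
\end{abstract}

\noindent{\bf MSC subject classification:} 60C05, 05C80, 60J80.

\section{Introduction and results}

\subsection{Motivation}
First passage percolation makes a graph into a random metric space by assigning independent and identically distributed (i.i.d.) weights to its edges. It goes back to Hammersley and Welsh \cite{HW}, and on random graphs it models routing in networks and the spread of epidemics. The basic quantities are the least weight $L_n$ of a path between two typical vertices and the number of edges $H_n$ on this path, called the \emph{hopcount}.

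For the configuration model, exponential weights were treated in \cite{BHH10} and graph distances in \cite{HHV}. The general theorem is due to Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH}. It states that $H_n$ obeys a central limit theorem (CLT) and that $L_n-(\log n)/\alpha_n$ converges in distribution, where $\alpha_n$ is the growth rate of a branching process. The weights must have a density, and the degrees must satisfy a uniform $X^2\log X$ condition, which is stronger than finite variance. Without the logarithmic moment, the martingale limits in their formula vanish. They asked what happens in that case, and suggested centering $L_n$ by twice the time that the branching process needs to reach size $\sqrt n$ \cite[Section 1.6(d) of the arXiv version]{BHH}.

For the Erd\H{o}s--R\'enyi graph, Daly, Schulte and Shneer \cite{DSS} removed the density assumption, and Ma and Maillard \cite{MM} treated signed weights. The method of \cite{DSS} uses all moments of the degrees, and its authors ask whether general weights can be handled on the configuration model without stronger moment assumptions.

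In this paper we answer both questions for the optimal path. We prove the limit theorem for finite-variance degrees and arbitrary weights, determine when the centering of \cite{BHH} is correct, and identify the new limit that appears when the squared degrees are not uniformly integrable.

\medskip\noindent{\bf Organization of this section.}
Section \ref{sec-model} contains the model and the main result, and Section \ref{sec-bp} identifies the limit. Section \ref{sec-sharp} shows that the moment assumption is sharp. Related models, examples and a discussion follow in Sections \ref{sec-related}--\ref{sec-disc}.

We write $\convd$ for convergence in distribution, and whp for ``with probability tending to one''. The relation $A\asymp B$ means that $A/B$ stays between two positive constants. The variable $Z$ is standard normal, with distribution function $\Phi$.

\subsection{Configuration model and main result}\label{sec-model}

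\paragraph{Configuration model.}
Let $\bfd=(d_i)_{i\in[n]}$ be non-negative integers with even sum $\ell_n$. Attach $d_i$ half-edges to vertex $i$ and match all half-edges uniformly at random. The resulting multigraph is $\CM$. Let $D_n$ be the degree of a uniform vertex, and $\Delta_n=\max_i d_i$.

\begin{Condition}[Regularity of the degrees]\label{cond}
~\\
{\bf (a)} $D_n\convd D$, where $\E[D^2]<\infty$, $\mu=\E[D]>0$ and $\nu=\E[D(D-1)]/\mu>1$.\\
{\bf (b)} $\E[D_n^2]\to\E[D^2]$.
\end{Condition}

Define the forward degree $\xi_n$ by $\prob(\xi_n=k)=(k+1)\prob(D_n=k+1)/\E[D_n]$, and define $\xi$ from $D$ in the same way. Then $\E[\xi]=\nu$, and we put $\nu_n=\E[\xi_n]$.

\paragraph{Edge weights and optimal paths.}
The edges carry i.i.d.\ copies of a variable $X\ge0$ with distribution function $G$. We call $G$ \emph{arithmetic with span $h$} if $h>0$ is the largest number with $\prob(X\in h\Z)=1$. Let $U_1,U_2$ be independent uniform vertices, and let $\cC_n$ be the event that they are connected. Paths are self-avoiding. We let $L_n$ be the least weight of a path from $U_1$ to $U_2$, and $H_n$ the number of edges of a path chosen uniformly among those of weight $L_n$. Both are infinite outside $\cC_n$.

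\paragraph{Centering constants.}
Write $\hat G(a)=\E[\e^{-aX}]$. For $1<v<1/G(0)$, the \emph{Malthusian parameter} $\alpha(v)>0$ solves $v\hat G(\alpha(v))=1$. Let $\bar\nu(v)$ and $\bar\sigma^2(v)$ be the mean and variance of the probability law $\bar G_v(dx)=v\e^{-\alpha(v)x}G(dx)$, and put
\[
\gamma(v)=\frac1{\alpha(v)\bar\nu(v)},\qquad \beta(v)=\frac{\bar\sigma^2(v)}{\alpha(v)\bar\nu(v)^3}.
\]
These functions are smooth. Without an argument they are evaluated at $\nu$, and with a subscript $n$ at $\nu_n$. Define the truncated means $\nu_n(m)=\E[\xi_n\wedge m]$ and $\nu(m)=\E[\xi\wedge m]$, and fix $m_0$ with $\nu(m_0)>1$. For large $n$, let
\begin{equation}\label{ab}
a_n=2\int_{m_0}^{\sqrt n}\frac1{\alpha(\nu_n(m))}\frac{dm}m,\qquad
b_n=2\int_{m_0}^{\sqrt n}\gamma(\nu_n(m))\frac{dm}m,\qquad
\sigma_n^2=2\int_{m_0}^{\sqrt n}\beta(\nu_n(m))\frac{dm}m.
\end{equation}
Informally, a cluster of size $m$ does not yet meet degrees much larger than $m$, so it grows at rate $\alpha(\nu_n(m))$. Under Condition \ref{cond}, we have $a_n\sim(\log n)/\alpha$, $b_n\sim\gamma\log n$ and $\sigma_n^2\sim\beta\log n$.

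\begin{Theorem}[Joint convergence of hopcount and weight]\label{thm-main}
Assume Condition \ref{cond} and $\nu G(0)<1$. There is a continuous random variable $Q$, independent of $Z$, such that the following hold conditionally on $\cC_n$.\\
(a) If $G$ is non-arithmetic, then the optimal path is whp unique, and
\[
\Big(\frac{H_n-b_n}{\sqrt{\beta\log n}},\ L_n-a_n\Big)\convd(Z,Q).
\]
(b) If $G$ is arithmetic with span $h$, then for every $z\in\R$,
\[
\sup_{x\in h\Z}\Big|\prob\big(H_n\le b_n+z\sqrt{\beta\log n},\ L_n\le x\mid\cC_n\big)-\Phi(z)\prob(a_n+Q\le x)\Big|\to0.
\]
When $G$ is a point mass, the event concerning $H_n$ and the factor $\Phi(z)$ are to be omitted.
\end{Theorem}

\subsection{Branching processes and the limiting variables}\label{sec-bp}
For $a\ge\alpha$, consider the equation
\begin{equation}\label{fp}
Y\eqd\sum_{i=1}^{\xi}\e^{-aX_i}Y_i,
\end{equation}
where the $X_i$ and $Y_i$ are copies of $X$ and $Y$, and all variables on the right are independent. By a \emph{solution} we mean a finite non-negative solution that is not almost surely zero. We use the following result of Alsmeyer, Biggins and Meiners \cite[Proposition 2.1, Corollary 2.3, Theorem 3.1]{ABM}, which extends work of Durrett and Liggett \cite{DL}. Their assumptions hold because $1<\nu<\infty$ and $\nu G(0)<1$.

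\begin{quote}
For $a=\alpha$, equation \eqref{fp} has a solution $W$, whose law is unique up to scaling. If $a\ge\alpha$ and $G$ is non-arithmetic, then every solution $Y$ satisfies, for some $c'>0$,
\begin{equation}\label{abm}
\E[\e^{-sY}]=\E\big[\exp(-c's^{\alpha/a}W)\big],\qquad s\ge0.
\end{equation}
\end{quote}

The variable $W$ is the Seneta--Heyde limit of the branching process with offspring $\xi$ and lifetimes $G$; see \cite{Sen,Hey,Cohn,Schuh,BK}. Its mean is infinite when $\E[D^2\log^+D]=\infty$. We therefore fix its scale by
\begin{equation}\label{norm}
\lim_{M\to\infty}M\Big(1-\E\big[\exp(-\e^{-\alpha T(M)}W)\big]\Big)=1,
\qquad\text{where}\quad T(M)=\int_{m_0}^M\frac{1}{\alpha(\nu(m))}\frac{dm}m.
\end{equation}
Let $\tilde\cW=\sum_{i=1}^D\e^{-\alpha X_i}W_i$, again with independent ingredients, and let $\cW$ be $\tilde\cW$ conditioned to be positive.

\begin{Theorem}[Identification of the limit]\label{thm-id}
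Exactly one scaling of $W$ satisfies \eqref{norm}. With this scaling,
\[
Q=\frac1\alpha\big(-\log\cW^{(1)}-\log\cW^{(2)}-\Lambda+c\big).
\]
Here $\cW^{(1)},\cW^{(2)}$ are copies of $\cW$, $\prob(\Lambda\le x)=\e^{-\e^{-x}}$, and the three variables are independent. The constant is $c=\log(\mu\bar\nu\alpha/\nu)$ in the non-arithmetic case, and $c=\log(\mu\bar\nu(1-\e^{-\alpha h})/(h\nu))$ for span $h$.
\end{Theorem}

\subsection{Sharpness of the moment assumption}\label{sec-sharp}
Together with (a), Condition \ref{cond}(b) makes $D_n^2$ uniformly integrable. It therefore implies the following condition, which lets part of the second moment escape to infinity.

\begin{Condition}[Bounded second moment]\label{cond2}
Condition \ref{cond}(a) holds, $\E[D_n^2]$ has a finite limit, and $\Delta_n=o(\sqrt n)$.
\end{Condition}

Under Condition \ref{cond2}, we have $\E[D_n]\to\mu$, $\xi_n\convd\xi$ and $\nu_n\to\nu_*$ for some $\nu_*\in[\nu,\infty)$. Condition \ref{cond}(b) is the case $\nu_*=\nu$. A subscript $*$ denotes evaluation at $\nu_*$.

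\begin{Theorem}[The limit without uniform integrability]\label{thm-stable}
Assume Condition \ref{cond2} and $\nu_*G(0)<1$, and condition on $\cC_n$.\\
(a) The sequence $L_n-a_n$ is tight. Unless $G$ is a point mass, $(H_n-b_n)/\sigma_n\convd Z$.\\
(b) If $G$ is non-arithmetic, then there is a bounded deterministic sequence $c_n$ such that
\[
\Big(\frac{H_n-b_n}{\sigma_n},\ L_n-a_n-c_n\Big)\convd\Big(Z,\ Q-\frac1{\alpha_*}\log\Sigma\Big),
\]
where $Z,Q,\Sigma$ are independent and $\E[\e^{-s\Sigma}]=\exp(-s^{\alpha/\alpha_*})$. Some deterministic shift of $L_n$ converges to $Q$ if and only if Condition \ref{cond}(b) holds.
\end{Theorem}

The logarithmic moment governs the centering only:

\begin{Corollary}[The role of the $X^2\log X$ condition]\label{cor-log}
Under the assumptions of Theorem \ref{thm-stable}, the sequence $L_n-(\log n)/\alpha_n$ is tight given $\cC_n$ if and only if $\sup_n\E[D_n^2\log^+D_n]<\infty$.
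\end{Corollary}

Under the uniform $X^2\log X$ condition of \cite{BHH}, the difference $a_n-(\log n)/\alpha_n$ converges and $b_n=\gamma_n\log n+O(1)$; see Section \ref{sec-ext}. Thus Theorem \ref{thm-main} contains the main theorem of \cite{BHH}.

\subsection{Related random graph models}\label{sec-related}

\begin{Theorem}[Uniform random graphs with prescribed degrees]\label{thm-unif}
Theorems \ref{thm-main}, \ref{thm-id} and \ref{thm-stable} also hold for the uniform simple graph with degrees $\bfd$.
\end{Theorem}

\begin{Corollary}[I.i.d.\ degrees]\label{cor-iid}
Let the degrees be i.i.d.\ copies of a variable $D$ as in Condition \ref{cond}(a), with $d_n$ increased by one if their sum is odd. Then Theorem \ref{thm-main} holds with $\nu(m)$ in place of $\nu_n(m)$ in \eqref{ab}. In particular, $L_n$ is centered by $2T(\sqrt n)$.
\end{Corollary}

This is a centering of the kind suggested in \cite{BHH}.

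\subsection{Examples}

\paragraph{Exponential weights.}
For weights of mean one, $\alpha(v)=v-1$ and $\gamma(v)=\beta(v)=v/(v-1)$, so that $b_n=a_n+\log n+O(1)$. Take i.i.d.\ degrees with $\nu>1$ and $\prob(D=k)\sim Ck^{-3}(\log k)^{-p}$, where $1<p<2$. Then $\nu-\nu(m)\sim C(\log m)^{1-p}/(\mu(p-1))$, and
\[
2T(\sqrt n)-\frac{\log n}{\nu-1}\sim\frac{2^{p-1}C}{\mu(\nu-1)^2(p-1)(2-p)}(\log n)^{2-p}.
\]
The hopcount is shifted by the same amount. For $p<3/2$ this shift is larger than its Gaussian fluctuations.

\paragraph{Graph distances.}
For $X\equiv1$, Theorem \ref{thm-main}(b) gives, uniformly in $k\in\Z$,
\[
\prob(L_n>k\mid\cC_n)=\E\Big[\exp\Big(-\frac{\nu^2}{\mu(\nu-1)}\,\nu^{k-a_n}\cW^{(1)}\cW^{(2)}\Big)\Big]+o(1).
\]
This extends the limit law of \cite{HHV}, which assumes $2+\vep$ moments, to all finite-variance degrees.

\paragraph{A regular graph with a few large degrees.}
Let $m_n\to\infty$ with $m_n=o(\sqrt n)$. Give about $n/m_n^2$ vertices degree $m_n$ and all others degree $d\ge3$. Then $\nu=d-1$ and $\nu_*=d-1+1/d$. For exponential weights, $\Sigma$ is stable of index $(d-2)/(d-2+1/d)<1$, although the local limit is the regular tree.

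\subsection{Discussion}\label{sec-disc}
(a) {\bf The method and its sources.} Growing clusters from both endpoints and joining them by a Poisson process is the strategy of \cite{BHH}. We stop the clusters before they meet, and count the short paths between them by the method of moments, as is done for cycles in \cite{Bol,Jan} and for entire paths in \cite{DSS}. Norming by truncated means is classical for Galton--Watson processes \cite{AH}, and the CLT for generations goes back to Samuels \cite{Sam}. The main new ingredient is Proposition \ref{prop-ren}, which gives both the centering and the height CLT, uniformly in the offspring distribution.\\
(b) {\bf Infinite variance.} The variance assumption cannot simply be dropped. For power-law degrees with exponent $\tau\in(2,3)$ and weights $1+\mathrm{Exp}(1)$, both $L_n$ and the graph distance have tight fluctuations around $2\log\log n/|\log(\tau-2)|$ \cite{BHK,HHZ}. The hopcount lies between the two, so it satisfies no CLT.\\
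(c) {\bf What is not covered.} We do not treat bounded second moments with $\Delta_n$ of order $\sqrt n$, nor the case $\nu G(0)\ge1$, in which there is no Malthusian parameter. We consider only optimal paths, whereas \cite{DSS,MM} also describe the nearly optimal ones in the Erd\H{o}s--R\'enyi graph.

\section{Proof: flow clusters and bridges}
From now on we assume Condition \ref{cond2} and $\nu_*G(0)<1$, and take $n$ large. In the arithmetic case we rescale the weights so that $h=1$. If $G$ is a point mass, all statements about heights and hopcounts are to be ignored. Otherwise $\sigma_n^2\asymp\log n$.

\subsection{Flow clusters}
An \emph{$n$-tree} is a Galton--Watson tree with offspring $\xi_n$ and i.i.d.\ edge weights with law $G$. In a \emph{delayed} $n$-tree the root has $D_n$ children instead. A vertex $i$ has height $|i|$, weighted distance $S_i$ from the root, and $B_i$ children.

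The \emph{cluster} at time $s\ge0$ is $\cB_s=\{i\colon S_i\le s\}$. It is finite almost surely, because $\sum_k\nu_n^kG^{*k}(s)\le\e^{as}\sum_k(\nu_n\hat G(a))^k<\infty$ for $a>\alpha_n$. Its \emph{boundary} $\cL_s$ consists of the vertices outside $\cB_s$ whose parent is in $\cB_s$. For $s<0$ we let $\cL_s$ consist of the root.

In an $n$-tree, $\sum_{|i|=k}\e^{-\alpha_nS_i}$ is a martingale. Its second moments $w_k$ satisfy
\[
w_{k+1}=\nu_n\hat G(2\alpha_n)w_k+\E[\xi_n(\xi_n-1)]/\nu_n^2,
\]
and $\nu_n\hat G(2\alpha_n)\to\nu_*\hat G(2\alpha_*)<1$. Its limit $W_n$ therefore satisfies
\begin{equation}\label{Wmom}
\E[W_n]=1,\qquad\E[W_n^2]\le C\Delta_n=o(\sqrt n).
\end{equation}
Put $t_n=a_n/2$ and $Y_n=\e^{\alpha_nt_n}W_n/\sqrt n$, and let $Y_n^i$ be the same variable for the subtree rooted at $i$. Since $\cB_s$ is finite,
\begin{equation}\label{line}
Y_n=\sum_{i\in\cL_s}\e^{-\alpha_nS_i}Y_n^i\qquad\text{for all }s.
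\end{equation}
In a delayed tree this sum is the same for all $s\ge0$, and we call it $\cY_n$. Superscripts $(1),(2)$ refer to two independent delayed trees.

\subsection{Main technical results}
Let $\kappa=\nu_*/(\mu\bar\nu_*\alpha_*)$ in the non-arithmetic case, and $\kappa=\nu_*/(\mu\bar\nu_*(1-\e^{-\alpha_*}))$ in the arithmetic case.

\begin{Theorem}[Approximation by the $n$-dependent trees]\label{thm-tech}
Let $x_n$ be bounded, with $a_n+x_n\in\Z$ in the arithmetic case. For $z\in\R\cup\{\infty\}$,
\[
\prob(L_n\le a_n+x_n,\ H_n\le b_n+z\sigma_n)=\Phi(z)\,\E\big[1-\exp\big(-\kappa\e^{\alpha_nx_n}\cY_n^{(1)}\cY_n^{(2)}\big)\big]+o(1).
\]
In the non-arithmetic case, the probability that $L_n\le a_n+x_n$ and the optimal path is not unique tends to zero.
\end{Theorem}

\begin{Proposition}[Limits of the rescaled martingale limit]\label{prop-growth}
The sequence $Y_n$ is tight, and every subsequential limit is a solution of \eqref{fp} with $a=\alpha_*$. If $\nu_*=\nu$, then exactly one scaling of $W$ satisfies \eqref{norm}, and $Y_n$ converges in distribution to it.
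\end{Proposition}

\paragraph{Completion of the proof of Theorems \ref{thm-main}, \ref{thm-id} and \ref{thm-stable}.}
Let $q$ be the extinction probability for offspring $\xi$. If $Y$ solves \eqref{fp}, then $\prob(Y=0)<1$ is a fixed point of the generating function of $\xi$, so it equals $q$. Along a subsequence with $Y_n\convd Y$, we have $\cY_n\convd\cY=\sum_{i=1}^D\e^{-\alpha_*X_i}Y_i$. Hence $\prob(\cY>0)=\zeta$, where $\zeta=1-\E[q^D]>0$.

For fixed $k$, the $k$-neighborhoods of $U_1$ and $U_2$ are whp disjoint. They converge to the first $k$ generations of two independent trees, each surviving with probability $\zeta$. Thus $\limsup_n\prob(\cC_n)\le\zeta^2$. Letting $x_n$ be large and positive, or large and negative, in Theorem \ref{thm-tech} now gives $\prob(\cC_n)\to\zeta^2$ and Theorem \ref{thm-stable}(a).

If $\nu_*=\nu$, then $\cY_n\convd\tilde\cW$ and $\kappa=\e^{-c}$. Since
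\begin{equation}\label{Qlaw}
\prob(Q\le x)=\E\big[1-\exp\big(-\e^{-c}\e^{\alpha x}\cW^{(1)}\cW^{(2)}\big)\big],
\end{equation}
Theorems \ref{thm-main} and \ref{thm-id} follow. In Theorem \ref{thm-main}(b), tightness reduces the supremum to bounded values of $x-a_n$. Every $D$ as in Condition \ref{cond}(a) is the limit of some sequence satisfying (b), so $Q$ is also defined in the setting of Theorem \ref{thm-stable}.

For Theorem \ref{thm-stable}(b), put $\rho=\alpha/\alpha_*$ and define $k_n>0$ by $\E[\e^{-Y_n/k_n}]=\E[\e^{-W}]$. This is possible because $\limsup_n\prob(Y_n=0)\le q<\E[\e^{-W}]$. Along a subsequence on which $Y_n$ converges, the limit has the form \eqref{abm}, and then $k_n^\rho\to c'$. Hence $\log k_n$ is bounded, and along the full sequence $\E[\e^{-s\cY_n/k_n}]\to\E[\exp(-s^\rho\tilde\cW)]$. In other words, $\cY_n/k_n\convd\tilde\cW^{1/\rho}\Sigma$ with independent factors.

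Apply Theorem \ref{thm-tech} with $x_n=x-2\alpha_n^{-1}\log k_n$, and integrate over one of the two copies of $\Sigma$. The conditional probability given $\cC_n$ tends to
\[
\Phi(z)\,\E\big[1-\exp\big(-\kappa^\rho\e^{\alpha x}\cW^{(1)}\cW^{(2)}\Sigma^\rho\big)\big].
\]
By \eqref{Qlaw}, the second factor is the distribution function of a translate of $Q-\alpha_*^{-1}\log\Sigma$. If this variable is distributed as a translate of $Q$, then the characteristic function of $\log\Sigma$ has modulus one near the origin. So $\Sigma$ is constant, which happens exactly when $\nu_*=\nu$. \qed

\subsection{Overview of the proof of Theorem \ref{thm-tech}}\label{sec-overview}
We stop both clusters at time $s=t_n-r$, where $r>0$ is fixed, and let $r\to\infty$ after $n\to\infty$. We drop the subscript $s$ from $\cB$ and $\cL$. For a delayed tree, define the random measure
\[
\sm_n=\sum_{i\in\cL}\e^{-\alpha_nS_i}Y_n^i\,\delta_{(|i|-b_n/2)/\sigma_n},
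\]
whose mass is $\cY_n$. Let $\cH_n$ be a sample from $\sm_n/\cY_n$, with $\cH_n=0$ if $\cY_n=0$. Theorem \ref{thm-tech} follows from three propositions.

\begin{Proposition}[Height CLT]\label{prop-clt}
Let $(\cY,\cH)$ be a subsequential limit of $(\cY_n,\cH_n)$ in $[0,\infty)\times[-\infty,\infty]$. Given $\cY>0$, the variable $\cH$ is independent of $\cY$ and distributed as $Z/\sqrt2$.
\end{Proposition}

\begin{Proposition}[Coupling the clusters to the graph]\label{prop-coup}
Let $N_n$ be the sum of $B_i+1$ over the vertices of both clusters and both boundaries.\\
(a) We have $\lim_{K\to\infty}\sup_{r>0}\limsup_n\prob(N_n>K\e^{-\alpha_*r}\sqrt n)=0$.\\
(b) The two trees can be coupled with $\CM$ so that the following holds on an event $\cA_n$ with $\lim_{r\to\infty}\limsup_n\prob(\cA_n^c)=0$. The vertices of the clusters and their boundaries are distinct vertices of $\CM$, and the roots are $U_1,U_2$. The edges of $\CM$ that meet the clusters are exactly the tree edges, with the same weights. Given this exploration, the graph $\cG'$ obtained by deleting the clusters is a configuration model with i.i.d.\ weights. In it, each boundary vertex $i$ has degree $B_i$, and the other vertices keep their degrees.
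\end{Proposition}

A \emph{bridge} is a path in $\cG'$ from a vertex of $\cL^{(1)}$ to a vertex of $\cL^{(2)}$. Define the measure $R=\sum_{k\ge1}\nu_*^{k-1}G^{*k}$, and write $R(y)=R((-\infty,y])$.

\begin{Proposition}[Poisson limit for bridges]\label{prop-poi}
Let $\cG'$ be a weighted configuration model with deterministic degrees satisfying
\[
\frac1n\sum_id_i'\to\mu,\qquad\frac1n\sum_id_i'(d_i'-1)\to\mu\nu_*,\qquad\max_id_i'=o(\sqrt n).
\]
Let $\cL^{(1)},\cL^{(2)}$ be disjoint vertex sets of total degree $O(\sqrt n)$. Fix $K$ and $p$. For $i\in\cL^{(1)}$ and $j\in\cL^{(2)}$, let $I_1(i,j),\dots,I_p(i,j)$ be disjoint Borel subsets of $[0,K]$, which may depend on $n$. Let $M_l$ count the bridges whose weight lies in $I_l(i,j)$, where $i,j$ are their endpoints.

Then $(M_l)_{l\le p}$ is within total variation distance $o(1)$ of a vector of independent Poisson variables with means
\[
\frac1{\mu n}\sum_{i,j}d_i'd_j'R(I_l(i,j)).
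\]
The largest number of edges of a bridge of weight at most $K$ is tight. The event that $\cG'$ is simple is asymptotically independent of $(M_l)_{l\le p}$, and its probability tends to $\e^{-\nu_*/2-\nu_*^2/4}$.
\end{Proposition}

\paragraph{Completion of the proof of Theorem \ref{thm-tech}.}
By Proposition \ref{prop-growth} we may pass to a subsequence along which $\cY_n$ converges. We write $o_r(1)$ for terms that tend to zero in probability as $n\to\infty$ and then $r\to\infty$.

\emph{Optimal paths are extended bridges.} Work on $\cA_n$. A bridge from $i$ to $j$ extends through the two trees to a path from $U_1$ to $U_2$. Its \emph{total weight} is its own weight plus $S_i+S_j$. A path from $U_1$ to $i'\in\cB^{(1)}$ other than the tree path must leave $\cB^{(1)}$, so its weight exceeds $s\ge S_{i'}$. An optimal path therefore follows the first tree up to its last visit to $\cB^{(1)}$, and likewise at the other end. So the optimal paths are exactly the extensions of the bridges of least total weight.

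Since $S_i,S_j>s$, a bridge of total weight at most $a_n+x$ has weight at most $2r+x$. Deleting the clusters changes the sum of the squared degrees by $O(\Delta_nN_n)$. Hence Proposition \ref{prop-poi} applies conditionally on the exploration, uniformly on the event $N_n\le K\sqrt n$ for any fixed $K$.

\emph{The Poisson means.} Call a bridge \emph{low} if its endpoints satisfy $|i|+|j|\le b_n+z\sigma_n$. Let $x$ be bounded, with $a_n+x\in\Z$ in the arithmetic case. The Poisson mean for low bridges of total weight at most $a_n+x$ is
\[
\pi(x,z)=\frac1{\mu n}\sum_{i,j}B_iB_j\one\{|i|+|j|\le b_n+z\sigma_n\}R(a_n+x-S_i-S_j).
\]
We have $\nu_*R(dy)=\e^{\alpha_*y}\sum_{k\ge1}\bar G_{\nu_*}^{*k}(dy)$. The key renewal theorem thus gives $R(y)\sim\kappa\mu\nu_*^{-2}\e^{\alpha_*y}$ as $y\to\infty$, through the integers in the arithmetic case. The error in this approximation is $o(\e^{2\alpha_*r})$ uniformly in $y\le2r+x$. Since $\sum_{i,j}B_iB_j\le N_n^2$, Proposition \ref{prop-coup}(a) yields
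\[
\pi(x,z)=\kappa\e^{\alpha_nx}\big(\tilde\sm_n^{(1)}*\tilde\sm_n^{(2)}\big)((-\infty,z])+o_r(1).
\]
Here $\tilde\sm_n$ is $\sm_n$ with each $Y_n^i$ replaced by $\E[Y_n^i\mid B_i]=\e^{\alpha_nt_n}B_i/(\nu_n\sqrt n)$.

Let $0\le\varphi\le1$. Given the exploration, $\int\varphi\,d\sm_n$ has mean $\int\varphi\,d\tilde\sm_n$. By \eqref{Wmom}, its conditional variance is at most $C\e^{2\alpha_nr}\Delta_nN_n/n$, which tends to zero in probability. Apply this to each tree in turn, conditionally on the other. We obtain
\begin{equation}\label{prod}
\pi(x,z)=\kappa\e^{\alpha_nx}\cY_n^{(1)}\cY_n^{(2)}\,p_n(z)+o_r(1),
\end{equation}
where $p_n(z)$ is the probability that $\cH_n^{(1)}+\cH_n^{(2)}\le z$ given the trees.

\emph{The first bridge.} Split $(-\infty,a_n+x_n]$ into the half-line $(-\infty,a_n+x_n-K]$ and finitely many intervals of length $\vep$, with $\vep=1$ in the arithmetic case. Classify the bridges by the piece containing their total weight, and by whether they are low. Choose a bridge uniformly from the first occupied piece. By \eqref{prod}, low bridges account for the same fraction $p_n(z)$ of the Poisson mean in every piece, up to $o_r(1)$ errors in the means. So the probability that a bridge is chosen and is low equals
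\begin{equation}\label{first}
\E\Big[\Big(1-\exp\big(-\kappa\e^{\alpha_nx_n}\cY_n^{(1)}\cY_n^{(2)}\big)\Big)p_n(z)\Big]+o_r(1).
\end{equation}
By Proposition \ref{prop-clt}, we may replace $p_n(z)$ by $\Phi(z)$ in \eqref{first}.

The chosen bridge extends to a uniformly chosen optimal path unless the half-line is occupied or, in the non-arithmetic case, some interval contains two bridges. By \eqref{prod} with $z=\infty$ and the tightness of $\cY_n$, these events have arbitrarily small probability when $K$ and $r$ are large and, in the non-arithmetic case, $\vep$ is small. This also proves the uniqueness statement. Finally, $H_n-|i|-|j|$ is the number of edges of the bridge. It is tight for fixed $r$, and hence negligible compared with $\sigma_n$. \qed

\section{A renewal equation with a monotone coefficient}\label{sec-ren}
Fix $1<v_-<v_+<1/G(0)$ and put $\alpha_+=\alpha(v_+)$. In the non-arithmetic case, let $\T=[0,\infty)$ with Lebesgue measure $\lambda$. In the arithmetic case, let $\T=\{0,1,\dots\}$ with counting measure $\lambda$. Constants in this section depend only on $G$ and $v_\pm$.

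\begin{Definition}[Admissible pairs]
A pair of functions $V\colon\T\to[v_-,v_+]$ and $g\colon\T\to(0,\infty)$ is \emph{admissible} if $V(x)$ and $\e^{\alpha_+x}g(x)$ are non-decreasing and
\[
g(x)=V(x)\,\E[g(x+X)]\qquad\text{for all }x\in\T.
\]
\end{Definition}

Admissibility is preserved by shifting both functions and by scaling $g$. For $V\equiv v$, an example is $g(x)=\e^{-\alpha(v)x}$. The aim of this section is the following result.

\begin{Proposition}[Solutions decay at the local Malthusian rate]\label{prop-ren}
(a) There is a bounded non-decreasing function $\omega$, with $\omega(t)\to0$ as $t\downarrow0$, such that for all admissible pairs and integers $m\ge0$,
\[
\Big|\log\frac{g(0)}{g(m)}-\sum_{i=0}^{m-1}\alpha(V(i))\Big|\le\omega\big(\sup V-V(0)\big).
\]
(b) Let $(V_n,g_n)$ and $(\tilde V_n,\tilde g_n)$ be admissible, $s_n\ge0$ and $\theta_n\to0$. Suppose that $\tilde V_n=\e^{\theta_n}V_n$ on $[0,s_n]$, while $\tilde V_n=V_n$ and $\tilde g_n=g_n$ on $(s_n,\infty)$. Then
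\[
\log\frac{\tilde g_n(0)}{g_n(0)}=\sum_{0\le i\le s_n}\big[\alpha(\e^{\theta_n}V_n(i))-\alpha(V_n(i))\big]+o(1).
\]
\end{Proposition}

The point of (b) is that the error vanishes even though $V_n$ may vary by a constant amount and $s_n$ is arbitrary.

\begin{Lemma}[Bounds and compactness]\label{lem-harn}
An admissible pair satisfies $\e^{-\alpha_+w}\le g(x+w)/g(x)\le C$ for $x,w\in\T$. Every sequence of admissible pairs with $g(0)=1$ has a subsequence that converges pointwise to an admissible pair.
\end{Lemma}

\begin{proof}
The lower bound is part of the definition. Choose $K$ with $v_-G(K)\ge1$; then $G(K)>G(0)$. We have $g(x)\ge\E[g(x+X)\mid X\le K]$, so $g$ is superharmonic for the random walk with these conditioned steps. Start this walk at $x$ and stop it on entering $[x+w,\infty)$. It stops in $[x+w,x+w+K]$, whence $g(x)\ge\e^{-\alpha_+K}g(x+w)$. The last claim follows from Helly's theorem, in the form that gives convergence at every point, and dominated convergence.
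\end{proof}

We next introduce a local average of $g$ that decays exactly exponentially when $V$ is constant. For $v\in[v_-,v_+]$ put
\[
k(v,w)=v\,\E\big[\e^{-\alpha(v)(X-w)};X>w\big],\qquad j(x,v)=\int_\T g(x+w)k(v,w)\lambda(dw),
\]
and let $J(m)=j(m,V(m))$ for integers $m$. The map $v\mapsto k(v,\cdot)$ is continuously differentiable into $L^1(\lambda)$, because $\int_{[0,X)}(X-w)^p\e^{-\alpha(v)(X-w)}\lambda(dw)$ is bounded by a constant for each $p\ge0$. By Lemma \ref{lem-harn},
\begin{equation}\label{jg}
j(x,v)\asymp g(x),\qquad|\partial_vj(x,v)|\le Cg(x).
\end{equation}

\begin{Lemma}[One-step identity]\label{lem-step}
With $a=\alpha(V(m))$, we have $\e^aJ(m+1)=(1+\vep_m)J(m)$, where
\begin{equation}\label{eps}
\vep_mJ(m)=\int_{[0,1)}\e^{aw}g(m+w)\Big(\frac{V(m)}{V(m+w)}-1\Big)\lambda(dw)+\e^a\int_{V(m)}^{V(m+1)}\partial_vj(m+1,v)\,dv.
\end{equation}
Moreover, $|\vep_m|\le C(V(m+1)-V(m))$ and $1+\vep_m\ge1/C$.
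\end{Lemma}

\begin{proof}
Let $v=V(m)$. We have $j(m,v)=v\,\E\int_{[0,X)}g(m+w)\e^{-a(X-w)}\lambda(dw)$, and $\e^aj(m+1,v)$ is the same expression with $[1,X+1)$ in place of $[0,X)$. Since $\one_{[1,X+1)}-\one_{[0,X)}=\one_{[X,X+1)}-\one_{[0,1)}$ and $v\hat G(a)=1$,
\[
\e^aj(m+1,v)-j(m,v)=\int_{[0,1)}\e^{aw}\big(v\,\E[g(m+w+X)]-g(m+w)\big)\lambda(dw).
\]
This is the first term in \eqref{eps}. The second term is $\e^a(J(m+1)-j(m+1,v))$. The bounds follow from \eqref{jg} and Lemma \ref{lem-harn}.
\end{proof}

Summing over the steps gives
\begin{equation}\label{flux}
\log\frac{J(0)}{J(m)}=\sum_{i<m}\alpha(V(i))-\sum_{i<m}\log(1+\vep_i),\qquad\sum_{i\ge0}|\log(1+\vep_i)|\le C(\sup V-V(0)).
\end{equation}

\begin{Lemma}[Uniqueness and stability]\label{lem-uniq}
(a) If $(V,g_1)$ and $(V,g_2)$ are admissible, then $g_1/g_2$ is constant.\\
(b) If $(V_n,g_n)$ and $(\tilde V_n,\tilde g_n)$ are admissible and $\sup|V_n-\tilde V_n|\to0$, then for each $w\in\T$,
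\[
\sup_{m=0,1,\dots}\Big|\frac{g_n(m+w)}{g_n(m)}-\frac{\tilde g_n(m+w)}{\tilde g_n(m)}\Big|\to0.
\]
\end{Lemma}

\begin{proof}
First let $V\equiv v$; here we use the standard Choquet--Deny argument. By \eqref{jg}, \eqref{flux} and Lemma \ref{lem-harn}, $\psi(x)=\e^{\alpha(v)x}g(x)$ is bounded. It is harmonic for the random walk $(\bar S_k)$ with step law $\bar G_v$. The limit of the martingale $\psi(x+\bar S_k)$ is constant by the Hewitt--Savage law. Thus $\psi(x+\bar S_k)=\psi(x)$ almost surely, for every $x$ and $k$.

Take $x,x'\in\T$, $\vep>0$ and an independent copy $(\bar S'_k)$ of the walk. By the renewal theorem there are $k,k'$ such that $0\le x'+\bar S'_{k'}-x-\bar S_k\le\vep$ with positive probability. Lemma \ref{lem-harn} then gives $\psi(x')\ge\e^{-\alpha_+\vep}\psi(x)$. Hence $\psi$ is constant.

Now let $V$ be general, with limit $v$ at infinity. By compactness and the constant case, both functions satisfy $g_l(x+w)/g_l(x)\to\e^{-\alpha(v)w}$ as $x\to\infty$. By monotonicity this holds locally uniformly in $w$. So $J_1(m)/g_1(m)$ and $J_2(m)/g_2(m)$ have the same positive limit. By \eqref{flux}, $J_1(m)/J_2(m)$ has a finite positive limit. Therefore $g_1/g_2$ is bounded and converges at infinity.

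This ratio is harmonic for the Markov chain whose step from $x$ has law $V(x)g_2(x+y)G(dy)/g_2(x)$. That law dominates $\e^{-\alpha_+y}G(dy)$, so the chain tends to infinity. The ratio thus equals its limit everywhere, which proves (a).

If (b) fails along integers $m_n$, shift both pairs by $m_n$, normalize, and pass to a convergent subsequence. The two limits have the same coefficient, so they contradict (a).
\end{proof}

The families $k(v,\cdot)$ and $\partial_vk(v,\cdot)$ are compact in $L^1(\lambda)$. In the setting of Lemma \ref{lem-uniq}(b), dominated convergence therefore gives
\begin{equation}\label{stab}
\frac{j_n(m,v)}{g_n(m)}-\frac{\tilde j_n(m,\tilde v)}{\tilde g_n(m)}\to0,\qquad
\frac{\partial_vj_n(m,v)}{g_n(m)}-\frac{\partial_v\tilde j_n(m,\tilde v)}{\tilde g_n(m)}\to0,
\end{equation}
uniformly in $m$ and in $v,\tilde v$ with $|v-\tilde v|\le\sup|V_n-\tilde V_n|$.

\begin{proof}[Proof of Proposition \ref{prop-ren}]
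(a) By \eqref{flux}, it remains to compare $J(0)/g(0)$ with $J(m)/g(m)$. Both are of order one by \eqref{jg}. Apply \eqref{stab} with the second pair $\tilde V\equiv V(0)$, $\tilde g(x)=\e^{-\alpha(V(0))x}$, for which $\tilde J/\tilde g$ is constant. This shows that the two ratios differ by an amount that tends to zero, uniformly, with $\sup V-V(0)$.

(b) We omit the index $n$ and put $m=\lfloor s\rfloor+1$. Then $\tilde J(m)=J(m)$, and $\tilde J(0)/\tilde g(0)-J(0)/g(0)\to0$ by \eqref{stab}. In view of \eqref{flux} and the bound $1+\vep_i\ge1/C$, it suffices to prove that $\sum_{i<m}|\tilde\vep_i-\vep_i|\to0$.

For $i\le m-2$, compare the two versions of \eqref{eps}. In the first integral, the factor $V(i)/V(i+w)-1$ is the same for both pairs, and it is $O(V(i+1)-V(i))$. The second integral for $\tilde g$ equals $\int_{V(i)}^{V(i+1)}\e^\theta(\partial_v\tilde j)(i+1,\e^\theta v)\,dv$. Lemma \ref{lem-uniq}(b) and \eqref{stab} now give
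\[
|\tilde\vep_i-\vep_i|\le o(1)\,(V(i+1)-V(i)),
\]
uniformly in $i$. These bounds sum to $o(1)$. For the single index $i=m-1$, apply Lemma \ref{lem-uniq}(b) and \eqref{stab} directly to $1+\vep_i=\e^{\alpha(V(i))}J(i+1)/J(i)$.
\end{proof}

\section{Growth and height CLT: Proof of Propositions \ref{prop-growth} and \ref{prop-clt}}

\subsection{The Laplace transform and truncated means}
Let $f_n(p)=1-\E[(1-p)^{\xi_n}]$, and define $f$ from $\xi$ likewise. These functions are concave, and $f_n'\to f'$ on $(0,1)$. Fix $0<\delta_0<1/m_0$ with $f'(\delta_0)>1$, and choose
\[
1<v_-<\min\{f'(\delta_0),\nu(m_0)\},\qquad\nu_*<v_+<1/G(0).
\]
For $x\in\R$, define
\[
u_n(x)=1-\E\big[\exp(-\e^{-\alpha_nx}Y_n)\big],\qquad\bar u_n(x)=\E[u_n(x+X)].
\]
The branching property gives $u_n=f_n(\bar u_n)$, so that $u_n/\nu_n\le\bar u_n\le u_n$. The function $u_n$ is continuous and strictly decreasing, and $\e^{\alpha_nx}u_n(x)$ is non-decreasing by concavity. Its limit at $-\infty$ is a positive fixed point of $f_n$, and hence exceeds $\delta_0$. Put
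\[
V_n(x)=\frac{f_n(\bar u_n(x))}{\bar u_n(x)},\qquad V_n^\sharp(x)=f_n'(\bar u_n(x)).
\]
Both are non-decreasing, and $v_-<f_n'(\delta_0)\le V_n^\sharp\le V_n\le\nu_n$ wherever $u_n\le\delta_0$. Thus $(V_n(x+\cdot),u_n(x+\cdot))$ is admissible whenever $u_n(x)\le\delta_0$.

Our errors are measured by
\[
\chi_n(\delta)=\E[\xi_n\min\{1,\delta\xi_n\}],\qquad\eta_n(\delta)=\chi_n(\delta)+\omega(\chi_n(\delta)).
\]
These are uniformly bounded. If $\nu_*=\nu$, then $\xi_n$ is uniformly integrable, and so
\begin{equation}\label{eta}
\lim_{\delta\downarrow0}\limsup_n\eta_n(\delta)=0.
\end{equation}

\begin{Lemma}[From time to cluster size]\label{lem-size}
Let $\varphi$ be Lipschitz on $[v_-,v_+]$. If $x\le x'$ and $u_n(x)\le\delta\le\delta_0$, then
\[
\Big|\int_x^{x'}\varphi(V_n^\sharp(y))\,dy-\int_{1/u_n(x)}^{1/u_n(x')}\frac{\varphi(\nu_n(m))}{\alpha(\nu_n(m))}\frac{dm}m\Big|\le C_\varphi\eta_n(\delta).
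\]
\end{Lemma}

\begin{proof}
For an integer $k\ge0$ and $p\in(0,1)$, both $(1-(1-p)^k)/p$ and $k(1-p)^{k-1}$ lie between $(k-k^2p)_+$ and $\min\{k,1/p\}$. This has two consequences. First, $\nu_n-V_n(x)\le\chi_n(\delta)$. Second, when $m\asymp1/p$, both expressions differ from $k\wedge m$ by at most $C\min\{k^2/m,m\}$.

For $y\ge x$ let $A(y)=\log(1/u_n(x))+\int_x^y\alpha(V_n(w))\,dw$. We claim that
\begin{equation}\label{Aapprox}
|\log(1/u_n(y))-A(y)|\le C\eta_n(\delta).
\end{equation}
When $y-x$ is an integer, this is Proposition \ref{prop-ren}(a), since the sum there differs from the integral by at most $\alpha_n-\alpha(V_n(x))\le C\chi_n(\delta)$. The function $\log(1/u_n)-A$ increases at rate at most $\alpha_n-\alpha(V_n(x))$. Comparing with the integer points on either side gives \eqref{Aapprox} for all $y\ge x$.

Substitute $m=\e^{A(y)}$, so that
\[
\int_x^{x'}\varphi(V_n^\sharp(y))\,dy=\int_{1/u_n(x)}^{\e^{A(x')}}\frac{\varphi(V_n^\sharp(y))}{\alpha(V_n(y))}\frac{dm}m.
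\]
By \eqref{Aapprox}, $m\asymp1/\bar u_n(y)$. Hence $V_n(y)$ and $V_n^\sharp(y)$ are both within $C\,\E[\min\{\xi_n^2/m,m\}]$ of $\nu_n(m)$. Since
\[
\int_{1/\delta}^\infty\min\{k^2/m,m\}\frac{dm}m\le2k\min\{1,\delta k\},
\]
replacing them by $\nu_n(m)$ costs at most $C_\varphi\chi_n(\delta)$. By \eqref{Aapprox}, replacing the upper limit by $1/u_n(x')$ costs at most $C_\varphi\eta_n(\delta)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-growth}}
By \eqref{Wmom},
\begin{equation}\label{utn}
u_n(t_n)=1-\E[\e^{-W_n/\sqrt n}]=(1+o(1))/\sqrt n.
\end{equation}
For $\delta\le\delta_0$, define $x_{n,\delta}$ by $u_n(x_{n,\delta})=\delta$. Apply Lemma \ref{lem-size} with $\varphi\equiv1$, $x=x_{n,\delta}$ and $x'=t_n$. By \eqref{utn} and the definition of $t_n$,
\begin{equation}\label{xdelta}
|x_{n,\delta}-T(1/\delta)|\le C\eta_n(\delta)+o(1).
\end{equation}
In particular, $x_{n,\delta}$ is bounded in $n$ for each $\delta$. Since $\prob(Y_n>\e^{\alpha_nx_{n,\delta}})\le\delta/(1-\e^{-1})$, the sequence $Y_n$ is tight. Since $u_n(x_{n,\delta_0})=\delta_0$, no subsequential limit $Y$ vanishes almost surely. Passing to the limit in $Y_n\eqd\sum_{i\le\xi_n}\e^{-\alpha_nX_i}Y_n^i$ shows that $Y$ solves \eqref{fp} with $a=\alpha_*$.

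Let $\nu_*=\nu$. Put $u(x)=1-\E[\exp(-\e^{-\alpha x}Y)]$, and define $x_\delta$ by $u(x_\delta)=\delta$. By \eqref{eta} and \eqref{xdelta},
\begin{equation}\label{norm2}
x_\delta-T(1/\delta)\to0\qquad\text{as }\delta\downarrow0.
\end{equation}
The function $\log u$ is Lipschitz and $T'(M)\asymp1/M$, so \eqref{norm2} is equivalent to \eqref{norm} for $Y$. Scaling $Y$ by a constant other than one shifts all $x_\delta$ by the same non-zero amount. Thus exactly one scaling of $W$ satisfies \eqref{norm}, and every subsequential limit has its law. \qed

\subsection{Proof of Proposition \ref{prop-clt}}
Fix any $x\ge\sup_nx_{n,\delta_0}$, and recall that $s=t_n-r$. For $\theta\le0$ and $w\ge0$ define, in an $n$-tree,
\[
g_\theta(w)=\e^{-\alpha_n(x+w)}\,\E\Big[\exp\big(-\e^{-\alpha_n(x+w)}Y_n\big)\sum_{i\in\cL_{s-w}}\e^{-\alpha_nS_i}Y_n^i\,\e^{\theta|i|}\Big].
\]

\paragraph{An admissible pair.}
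For $w\le s$, decompose the sum according to the child of the root from which $i$ descends. Each of the other children contributes a factor $1-\bar u_n(x+w)$. Therefore
\begin{equation}\label{gth}
g_\theta(w)=\e^\theta V_n^\sharp(x+w)\,\E[g_\theta(w+X)].
\end{equation}
By \eqref{line}, $g_0$ does not depend on $s$, so it satisfies \eqref{gth} with $\theta=0$ for every $w$. For $w>s$ we have $g_\theta(w)=g_0(w)$. As $w$ increases, the boundary $\cL_{s-w}$ moves towards the root. By \eqref{line} for the subtrees and $\theta\le0$, the sum in $g_\theta$ can then only increase. So $\e^{\alpha_nw}g_\theta(w)$ is non-decreasing.

Take $\theta=-\tau/\sigma_n$ with $\tau\ge0$ fixed. We have shown that $g_0$ and $g_\theta$, with the coefficients $V_n^\sharp(x+w)$ and $\e^{\theta\one\{w\le s\}}V_n^\sharp(x+w)$, satisfy the assumptions of Proposition \ref{prop-ren}(b).

\paragraph{Expansion.}
The first two derivatives of $\theta\mapsto\alpha(\e^\theta v)$ at zero are $1/\bar\nu(v)=\alpha(v)\gamma(v)$ and $\bar\sigma^2(v)/\bar\nu(v)^3=\alpha(v)\beta(v)$. Since $V_n^\sharp$ is monotone and bounded, for Lipschitz $\varphi$ we have
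\[
\sum_{0\le k\le s}\varphi(V_n^\sharp(x+k))=\int_x^{t_n}\varphi(V_n^\sharp(y))\,dy+O(1).
\]
Also $1/u_n(x)$ is bounded, because $\e^{\alpha_ny}u_n(y)$ is non-decreasing and $x_{n,\delta_0}$ is bounded. By Lemma \ref{lem-size} and \eqref{utn}, the sum equals $b_n/2+O(1)$ for $\varphi(v)=\alpha(v)\gamma(v)$, and $\sigma_n^2/2+O(1)$ for $\varphi(v)=\alpha(v)\beta(v)$. As $|\theta|^3s\to0$, Proposition \ref{prop-ren}(b) and Taylor's formula give
\begin{equation}\label{mgf}
\log\frac{g_\theta(0)}{g_0(0)}=\frac{\theta b_n}2+\frac{\tau^2}4+o(1).
\end{equation}

\paragraph{Conclusion.}
In a delayed tree, the decomposition \eqref{gth} at $w=0$ holds with $V_n^\sharp(x)$ replaced by $\E[D_n(1-\bar u_n(x))^{D_n-1}]$. This factor does not depend on $\theta$, so the ratio in \eqref{mgf} is unchanged.

Let $\hat\prob_n$ be the probability law with density proportional to $\cY_n\exp(-\e^{-\alpha_nx}\cY_n)$. Then \eqref{mgf} says that $\hat\E_n[\e^{-\tau\cH_n}]\to\e^{\tau^2/4}$ for all $\tau\ge0$. This controls the left tail of $\cH_n$, and letting $\tau\downarrow0$ shows that no mass escapes to $+\infty$. By uniqueness of Laplace transforms, $\cH_n\convd Z/\sqrt2$ under $\hat\prob_n$. Hence, for $\varphi$ continuous on $[-\infty,\infty]$ and $y=\e^{-\alpha_*x}$,
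\[
\E\big[\cY\e^{-y\cY}\varphi(\cH)\big]=\E\big[\cY\e^{-y\cY}\big]\,\E\big[\varphi(Z/\sqrt2)\big].
\]
This holds for all $y$ in an interval, and so determines the law of $(\cY,\cH)$ on $\{\cY>0\}$. \qed

\section{Coupling and Poisson limit: Proof of Propositions \ref{prop-coup} and \ref{prop-poi}}

\subsection{Proof of Proposition \ref{prop-coup}}
\paragraph{The size of a cluster.}
The expected size of $\cB$ may be far larger than its typical size, so we bound $|\cB|$ through $\cY_n$. Choose an integer $K_0$ and $\delta>0$ with $\nu(K_0)G(K_0)>1+2\delta$, and let $m=\lceil K\e^{-\alpha_*r}\sqrt n\rceil$. Reveal the vertices of $\cB$ in breadth-first order. Revealing a vertex shows its number of children and the weights of the edges to them. After the root, these data form an initial segment of an i.i.d.\ sequence.

Call a child \emph{near} if it is among the first $K_0$ children of its parent and its edge has weight at most $K_0$. By Chebyshev's inequality, the first $m$ terms of the sequence whp contain at least $(1+\delta)m$ near children. If $|\cB|>m$, stop after revealing $m$ vertices other than the root. Then at least $\delta m$ near children are unrevealed. They satisfy $S_i\le s+K_0$, and their subtrees are disjoint independent $n$-trees. By \eqref{Wmom}, the sum of their martingale limits is whp at least $\delta m/2$. Thus, on $\{|\cB|>m\}$, whp
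\[
\cY_n\ge\e^{\alpha_n(r-K_0)}\frac{\delta m}{2\sqrt n}\ge\frac{\delta K}3\e^{-\alpha_*K_0}.
\]
By the tightness of $\cY_n$, the quantity $\limsup_n\prob(|\cB|>m)$ tends to zero as $K\to\infty$, uniformly in $r$.

On $\{|\cB|\le m\}$, the sum $\sum_{i\in\cB}B_i$, which bounds $|\cL|$, is at most $D_n$ plus a sum of $m$ copies of $\xi_n$. Given $\cL$, the variables $(B_i)_{i\in\cL}$ are i.i.d.\ with mean $\nu_n$. Two applications of Markov's inequality prove (a).

\paragraph{The coupling.}
Take the roots to be $U_1,U_2$, and process the half-edges of the cluster vertices one at a time. For each, draw an independent weight and a uniform half-edge among all $\ell_n$. The owner of the drawn half-edge becomes the child, and its other half-edges give its own children. This generates the clusters and their boundaries with the correct law. The rest of the trees is generated independently.

In the graph, use the drawn half-edge as the partner if it is available, and otherwise draw again among the available ones. Let $\cA_n$ be the event that $U_1\ne U_2$ and no draw belongs to a vertex met earlier. On $\cA_n$ the two explorations agree, and the remaining half-edges are matched uniformly and receive fresh weights.

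While the vertices met so far have total degree at most $N$, there are at most $N$ draws, and each fails with probability at most $N/\ell_n$. Hence
\[
\prob(\cA_n^c)\le\prob(N_n>N)+N^2/\ell_n+1/n.
\]
Take $N=K\e^{-\alpha_*r}\sqrt n$, and let $n$, then $r$, then $K$ tend to infinity. This proves (b). \qed

\subsection{Proof of Proposition \ref{prop-poi}}
Let $\ell'=\sum_id_i'$. Any $k$ given disjoint pairs of half-edges are all edges with probability $(1+o(1))(\ell')^{-k}$, uniformly in $k\le\lceil\log^2n\rceil$.

\paragraph{Long bridges.}
Choose $v>\nu_*$ and $a>0$ with $v\hat G(a)<1$. We have $G^{*k}(K)\le\e^{aK}\hat G(a)^k$. For $k\le\log^2n$, the expected number of bridges with $k$ edges and weight at most $K$ is therefore at most $C(v\hat G(a))^k$. A longer bridge contains a path with $\lceil\log^2n\rceil$ edges and weight at most $K$. The expected number of such paths in $\cG'$ is at most $Cn(v\hat G(a))^{\log^2n}\to0$.

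This proves the tightness claim. It also shows that we may count only bridges with at most $k_0$ edges, truncate the series for $R$ accordingly, and let $k_0\to\infty$ at the end.

\paragraph{Factorial moments.}
The Poisson means are bounded, so we may assume that they converge. We compute the joint factorial moments of the $M_l$ and of the numbers of loops and of pairs of parallel edges. Each moment is a sum over tuples of distinct bridges and cycles. Their union has one of finitely many shapes, in which we mark the endpoints of the bridges.

The expected number of copies of a shape with $k$ edges is at most $Cn^{-k}$ times a product over its vertices. A vertex of degree $b$ in the shape contributes $\sum_i(d_i')^b$, where the sum is restricted to $\cL^{(1)}\cup\cL^{(2)}$ if the vertex is marked. Unmarked vertices have $b\ge2$. The contribution is $O(n^{b/2})$ for a marked vertex with $b=1$ and for an unmarked vertex with $b=2$. In every other case it is $o(n^{b/2})$, because $\max_id_i'=o(\sqrt n)$.

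The degrees in the shape sum to $2k$. So a shape contributes $o(1)$ unless all marked vertices have degree one and all others have degree two. In that case each bridge or cycle is a whole component of the shape, so the members of the tuple are vertex-disjoint.

Disjoint bridges have independent weights. By the same estimates, dropping the requirement that the vertices be distinct changes the sums by $o(1)$, and they then factorize. The factor for a bridge with $k$ edges counted by $M_l$ is
\[
\frac1{\mu n}\sum_{i,j}d_i'd_j'\,\nu_*^{k-1}G^{*k}(I_l(i,j))+o(1).
\]
The factors for a loop and for a pair of parallel edges tend to $\nu_*/2$ and $\nu_*^2/4$. All these counts therefore converge jointly to independent Poisson variables. \qed

\section{Extensions and proofs of the corollaries}\label{sec-ext}

\paragraph{Proof of Theorem \ref{thm-unif}.}
The uniform simple graph is $\CM$ conditioned on being simple \cite{Bol}. On $\cA_n$, the graph $\CM$ is simple exactly when $\cG'$ is. By Proposition \ref{prop-poi}, given the exploration this event has asymptotically the constant probability $\e^{-\nu_*/2-\nu_*^2/4}>0$, and it is asymptotically independent of the bridge counts. So \eqref{first} is unchanged by the conditioning.

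All events discarded in Section \ref{sec-overview} have arbitrarily small probability, and this remains true after conditioning on an event of probability bounded away from zero. The same applies to $\cC_n\cap\{L_n>a_n+x\}$ for large $x$. Thus Theorem \ref{thm-tech} and the limit $\prob(\cC_n)\to\zeta^2$ hold for the uniform graph, and the theorems follow as before. \qed

\paragraph{Proof of Corollary \ref{cor-log}.}
On $[v_-,v_+]$ the derivative of $1/\alpha(v)$ lies between two negative constants. Since $\xi_n\le\sqrt n$,
\begin{align*}
a_n-\frac{\log n-2\log m_0}{\alpha_n}&=2\int_{m_0}^{\sqrt n}\Big(\frac1{\alpha(\nu_n(m))}-\frac1{\alpha_n}\Big)\frac{dm}m\\
&\asymp\int_{m_0}^\infty\E[(\xi_n-m)_+]\frac{dm}m=\E[\xi_n\log^+\xi_n]+O(1).
\end{align*}
The right side is bounded exactly when $\E[D_n^2\log^+D_n]$ is. The claim follows from Theorem \ref{thm-stable}(a). \qed

\medskip
The part of the last integral beyond $m=K$ is at most $\E[\xi_n\log^+(\xi_n/K)]$. Under the uniform $X^2\log X$ condition of \cite{BHH}, this tends to zero as $K\to\infty$, uniformly in $n$. Hence $a_n-(\log n)/\alpha_n$ converges, and in the same way $b_n-\gamma_n\log n$ is bounded, as stated in Section \ref{sec-sharp}.

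\paragraph{Proof of Corollary \ref{cor-iid}.}
Condition \ref{cond} holds almost surely by the law of large numbers. Since $Q$ is continuous and $1/\alpha(\cdot)$ and $\gamma(\cdot)$ are Lipschitz on $[v_-,v_+]$, it suffices to show that
\[
\int_{m_0}^{\sqrt n}|\nu_n(m)-\nu(m)|\frac{dm}m\to0\qquad\text{in probability.}
\]
We have $\nu_n(m)=\ell_n^{-1}\sum_id_i((d_i-1)\wedge m)$. Replacing $\ell_n$ by $\mu n$ and ignoring the parity correction changes the integral by a term of order at most $n^{-1/2}\log n$ in probability. The resulting average has mean $\nu(m)$. Its standard deviation is at most $m\,\epsilon(m)/(\mu\sqrt n)$, where $\epsilon(m)^2=\E[D^2\min\{1,D/m\}^2]\to0$ as $m\to\infty$. The expectation of the integral is then at most $(\mu\sqrt n)^{-1}\int_{m_0}^{\sqrt n}\epsilon(m)\,dm$, which tends to zero. \qed

\end{document}
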